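\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newcommand{\sat}[3]{\operatorname{sat}_{#1}\left(#2,\mathfrak{R}(#3)\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\title{Rainbow saturation of graphs with pendant edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\operatorname{sat}_t(n,\mathfrak{R}(H))$ be the least number of edges in a $t$-edge-coloured graph on $n$ vertices which has no rainbow copy of $H$, but acquires one whenever a missing edge is added in any of the $t$ colours. Gir\~ao, Lewis, and Popielarz found the growth rate of this function for many connected graphs, and posed one question and one conjecture about the others. We settle both. Odd cliques with a rotated edge have linear growth for every $t\ge e(H)$, which answers the question. The conjecture is false: the wheel with four spokes and a pendant edge on its rim has growth $\Theta(n\log n)$ with nine colours, although its growth is linear with ten. We obtain the growth rate for every connected graph $H$ and every $t\ge\max\{e(H),\binom{|H|-1}{2}\}$, and the counterexample shows that $\binom{|H|-1}{2}$ cannot be replaced by $\binom{|H|-1}{2}-1$.
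\end{abstract}

\maketitle

\section{Introduction}

How few edges can a maximal $H$-free graph on $n$ vertices have? Erd\H{o}s, Hajnal, and Moon~\cite{ehm} found the answer for cliques, and K\'aszonyi and Tuza~\cite{kt} showed that it is $O(n)$ for every $H$. Edge-coloured versions of the problem go back to Hanson and Toft~\cite{ht}.

We consider the version due to Barrus, Ferrara, Vandenbussche, and Wenger~\cite{bfvw}. A \emph{$t$-coloured graph} is a graph whose edges are coloured, not necessarily properly, from a palette of $t$ colours. A subgraph is \emph{rainbow} if its edges have distinct colours. A $t$-coloured graph is \emph{$\mathfrak{R}(H)$-free} if it has no rainbow copy of $H$. It is \emph{$\mathfrak{R}(H)$-saturated} if, in addition, adding any missing edge in any colour of the palette creates such a copy. For $t\ge e(H)$, let $\sat{t}{n}{H}$ be the least number of edges in an $\mathfrak{R}(H)$-saturated $t$-coloured graph on $n$ vertices. Throughout, $H$ and $t$ are fixed and $n\to\infty$.

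These numbers need not be linear. They are quadratic for stars~\cite{bfvw}, and of order $n\log n$ for cliques, as was shown independently by Ferrara et al.~\cite{fjl}, by Gir\~ao, Lewis, and Popielarz~\cite{glp}, and by Kor\'andi~\cite{kor}. This is a feature of finite palettes. With infinitely many colours the growth is always $O(n)$, by a theorem of Behague, Johnston, Letzter, Morrison, and Ogden~\cite{bjlmo}, and Qiu, Lu, Pan, and Xu~\cite{qlpx} recently determined when it is bounded.

For finite palettes, the most general result we know of is the following. A vertex is \emph{conical} if it is adjacent to all other vertices, and an edge is \emph{pendant} if it contains a leaf. For $1\le\ell\le k-1$, the graph $H_{k,\ell}$ consists of a clique $K_k$, a \emph{middle} vertex joined to $\ell$ vertices of the clique, and a leaf attached to the middle vertex. The graph $H_{r-1,r-2}$ is called \emph{$K_r$ with a rotated edge}.

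\begin{theorem}[{\cite[Theorems 1 and 2]{glp}}]\label{thm:glp}
Let $H$ be a graph without isolated vertices and let $t\ge e(H)$. If $H$ is not a star, then $\sat{t}{n}{H}=O(n\log n)$. If $H$ is connected and $|H|\ge3$, then $\sat{t}{n}{H}$ is
\begin{enumerate}
\item $\Theta(n^2)$ when $H$ is a star;
\item $\Theta(n\log n)$ when $H$ is not a star and has a conical vertex, and when every edge of $H$ lies in a triangle;
\item $\Theta(n)$ when some non-pendant edge of $H$ lies in no triangle, and when $H$ is $K_r$ with a rotated edge for an even $r\ge4$.
\end{enumerate}
\end{theorem}

Every connected graph left out here has a leaf and no conical vertex. Apart from the graphs $H_{k,\ell}$, such graphs have linear growth for $t\ge\binom{|H|-1}{2}$ by~\cite{bfvw}. For $H_{k,\ell}$ with $2\le\ell\le k-2$, a construction in~\cite{glp} gives linear growth for $t\ge k(k-1)$. For odd cliques with a rotated edge, the growth rate was not determined for any $t$. Gir\~ao, Lewis, and Popielarz proposed to complete the classification by means of the following two problems.

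\begin{question}[\cite{glp}]\label{q:odd}
What is the growth rate of $\sat{t}{n}{H}$ when $H$ is $K_r$ with a rotated edge, $r\ge5$ is odd and $t\ge\binom r2$?
\end{question}

\begin{conjecture}[\cite{glp}]\label{conj}
Suppose that $H$ is connected, has no conical vertex, has an edge lying in no triangle, and is not an odd clique with a rotated edge. Then $\sat{t}{n}{H}=O(n)$ for all $t\ge e(H)$.
\end{conjecture}

Our first result answers Question~\ref{q:odd}, and removes the restriction on the palette for all the graphs $H_{k,\ell}$.

\begin{theorem}\label{thm:hkl}
If $1\le\ell\le k-1$ and $t\ge e(H_{k,\ell})$, then $\sat{t}{n}{H_{k,\ell}}=\Theta(n)$.
\end{theorem}

This yields a classification in which no connected graph is left out.

\begin{theorem}\label{thm:class}
Let $H$ be a connected graph on $h\ge3$ vertices and let $t\ge\max\{e(H),\binom{h-1}{2}\}$. Then $\sat{t}{n}{H}$ is
\begin{enumerate}
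\item $\Theta(n^2)$ when $H$ is a star;
\item $\Theta(n\log n)$ when $H$ is not a star and has a conical vertex, and when every edge of $H$ lies in a triangle;
\item $\Theta(n)$ in all other cases.
\end{enumerate}
\end{theorem}

In view of Theorem~\ref{thm:hkl}, Conjecture~\ref{conj} says precisely that the term $\binom{h-1}{2}$ can be dropped. Our main result is that it cannot even be lowered by one. Let $W_4$ be the wheel formed by a $4$-cycle, the \emph{rim}, and a vertex joined to the whole rim. Let $W_4^+$ be obtained by attaching a leaf to a rim vertex, as in Figure~\ref{fig}. This graph has six vertices, nine edges and no conical vertex.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[every node/.style={circle,fill=black,inner sep=2pt},thick]
\node (h) at (0,0) {};
\node (a) at (1.1,0) {};
\node (b) at (0,1.1) {};
\node (c) at (-1.1,0) {};
\node (d) at (0,-1.1) {};
\node (y) at (2.4,0) {};
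\draw (a)--(b)--(c)--(d)--(a)--(y);
\draw (a)--(h)--(c);
\draw (b)--(h)--(d);
\end{tikzpicture}
\caption{The graph $W_4^+$.}\label{fig}
\end{figure}

\begin{theorem}\label{thm:wheel}
We have $\sat{9}{n}{W_4^+}=\Theta(n\log n)$, while $\sat{t}{n}{W_4^+}=\Theta(n)$ for every $t\ge10$. In particular, Conjecture~\ref{conj} is false. It is true for all graphs on at most five vertices.
\end{theorem}

It was also left open in~\cite{glp} whether a connected graph can have a `sharp threshold', that is, a value of $t$ at which one more colour lowers the growth rate. Theorem~\ref{thm:wheel} shows that it can.

Finally, connectivity is needed in Theorem~\ref{thm:class}, however large the palette is.

\begin{theorem}\label{thm:disc}
Let $k\ge3$, and let $H$ be obtained from two disjoint copies of $K_k$ by attaching a leaf to one vertex. Then $\sat{t}{n}{H}=\Theta(n\log n)$ for every $t\ge e(H)$.
\end{theorem}

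\section{Organization and notation}

Section~\ref{sec:lower} contains the lower bounds for Theorems~\ref{thm:wheel} and~\ref{thm:disc}, and Section~\ref{sec:upper} contains the constructions. The theorems are assembled in Section~\ref{sec:deduce}. Section~\ref{sec:remarks} describes what remains open.

We write $c(e)$ for the colour of an edge $e$. A vertex \emph{sees} the colours of the edges incident with it. We write $K_r^-$ for $K_r$ with one edge deleted, and call the ends of the deleted edge its \emph{tips}. Logarithms are to base $2$.

The following notion is used in all our proofs. Let $H$ be a graph with a leaf, let $u$ be a vertex of a $t$-coloured graph $G$, and let $i$ be a colour. An \emph{$i$-witness} for $u$ is a rainbow copy of $H-y$ in $G$, for some leaf $y$ of $H$, which does not use the colour $i$ and in which $u$ plays the role of the neighbour of $y$. We call $u$ \emph{ready} if it has an $i$-witness for every colour $i$ of the palette.

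An edge of colour $i$ from $u$ to a vertex outside an $i$-witness for $u$ completes a rainbow $H$. We record this as follows.

\begin{observation}\label{obs}
If $G$ is $\mathfrak{R}(H)$-free, then an $i$-witness for $u$ contains every vertex joined to $u$ in colour $i$. In particular, ready vertices have degree at most $t|H|$.
\end{observation}

\section{Lower bounds}\label{sec:lower}

We first reduce the lower bounds to showing that many vertices are not ready. The counting argument is a version of the ones in~\cite{glp,kor}, and goes back to Katona and Szemer\'edi~\cite{ks}.

\begin{lemma}\label{lem:lower}
Let $H$ be a graph with a leaf in which every non-pendant edge lies in a triangle, and let $t\ge e(H)\ge2$ and $\varepsilon>0$. Suppose that, for all large $n$, every $\mathfrak{R}(H)$-free $t$-coloured graph on $n$ vertices has at least $\varepsilon n$ vertices which are not ready. Then $\sat{t}{n}{H}=\Omega(n\log n)$.
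\end{lemma}

\begin{proof}
Let $G$ be $\mathfrak{R}(H)$-saturated, with $n$ vertices and $m$ edges. We may assume that $m\le n\log n$. There are a colour $i$ and a set $U$ of at least $\varepsilon n/t$ vertices having no $i$-witness. If $u,v\in U$ are non-adjacent, then adding $uv$ in colour $i$ creates a rainbow $H$ in which $uv$ is not pendant. Hence $u$ and $v$ have a common neighbour $w$ with $c(uw)\ne c(vw)$.

Give each vertex $w$ an independent, uniformly random colour $\varphi(w)$. Let $X$ be the set of $u\in U$ such that $c(uw)=\varphi(w)$ for all neighbours $w$ of $u$. Then $X$ is a clique, so by convexity
\[
\sqrt{2m}+1\ \ge\ \mathbb{E}|X|\ =\ \sum_{u\in U}t^{-d(u)}\ \ge\ |U|\,t^{-2m/|U|}.
\]
For large $n$ this gives $t^{2m/|U|}\ge n^{1/3}$, and so $m\ge|U|\log n/(6\log t)$.
\end{proof}

\subsection{The wheel with a pendant edge}

In this subsection the palette has nine colours. A \emph{cell} is a rainbow copy of $K_5^-$, not necessarily induced. Thus a cell uses every colour exactly once. The triangle left after deleting its tips is its \emph{core}, and the colours of this triangle are its \emph{core colours}.

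\begin{lemma}\label{lem:structure}
No $9$-coloured graph with at least one edge, finite or infinite, has all of the following properties.
\begin{itemize}
\item[(P)] The colouring is proper.
\item[(C)] Every edge lies in the core of a cell.
\item[(T)] If $a,b$ are the tips of a cell, then no edge at $a$, except possibly $ab$, has a core colour of that cell.
\end{itemize}
\end{lemma}

Before proving the lemma, we show how it is used.

\begin{proposition}\label{prop:wheel}
We have $\sat{9}{n}{W_4^+}=\Omega(n\log n)$.
\end{proposition}

\begin{proof}
Let $G$ be an $\mathfrak{R}(W_4^+)$-free $9$-coloured graph. Deleting a core edge of colour $i$ from a cell leaves a copy of $W_4$ with both tips on its rim. This is an $i$-witness for each tip, so $G$ satisfies (T) by Observation~\ref{obs}.

Let $u$ be ready, let $uz$ be an edge of colour $i$, and let $W$ be an $i$-witness for $u$. Then $z\in V(W)$ and $uz\notin E(W)$, so $z$ is the rim vertex opposite to $u$. Hence $W+uz$ is a cell with $uz$ in its core. Moreover, $W$ is an $i$-witness for $z$ as well. By Observation~\ref{obs}, $uz$ is the only edge of colour $i$ at $u$, and also the only one at $z$. Therefore the edges at a ready vertex have distinct colours, and \emph{every} vertex has at most nine ready neighbours.

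We claim that there is an absolute constant $\rho$ such that every vertex of every such $G$ is within distance $\rho$ of a vertex which is not ready. Otherwise there are balls of every radius, in such graphs, which consist of ready vertices. View these balls as rooted, coloured, induced subgraphs. Their degrees are at most nine, so there are finitely many of each radius up to isomorphism. By K\"onig's lemma there is a sequence $B_1\subseteq B_2\subseteq\cdots$ of them in which $B_j$ is the ball of radius $j$ about the root of $B_{j+1}$. The union of this sequence has an edge and satisfies (P) and (T). It also satisfies (C), since a cell with $uz$ in its core consists of $u$ and neighbours of $u$. This contradicts Lemma~\ref{lem:structure}.

Thus every vertex can be reached from a vertex which is not ready by at most $\rho$ steps, each to a ready neighbour. So at least $n/(1+9+\dots+9^\rho)$ vertices are not ready, and Lemma~\ref{lem:lower} applies.
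\end{proof}

\begin{proof}[\textbf{Proof of Lemma}~\ref{lem:structure}]
Suppose that there is such a graph. If the tips $a,b$ of a cell are adjacent, then $c(ab)$ appears in the cell, and by (P) it appears in the core. This gives an exchange rule.
\begin{itemize}
\item[(X)] If the tips $a,b$ of a cell are adjacent, then $c(ab)=c(pq)$ for some core edge $pq$, and replacing $pq$ by $ab$ gives a cell with tips $p,q$.
\end{itemize}
Most of the work lies in showing that this never happens.

\begin{claim}\label{cl:tips}
The tips of a cell are never adjacent.
\end{claim}

\begin{proof}
Otherwise, take $a,b,p,q$ as in (X) and let $s$ be the fifth vertex of the cell. Name the colours $0,\dots,8$ as follows:
\[
\begin{array}{c|ccccccccc}
\text{edge}&ab,\ pq&ap&aq&bp&bq&sa&sb&sp&sq\\ \hline
\text{colour}&0&1&2&3&4&5&6&7&8
\end{array}
\]
Call the vertices other than $a,b,p,q,s$ \emph{outer}. By (P), and by (T) for the two cells in (X), edges to outer vertices can only have the following colours:
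\begin{equation}\label{eq:lists}
\begin{array}{c|c|c|c|c}
\text{at }a&\text{at }b&\text{at }p&\text{at }q&\text{at }s\\ \hline
3,4,6&1,2,5&2,4,8&1,3,7&0,1,2,3,4
\end{array}
\end{equation}
The situation is invariant under the eight symmetries of the $4$-cycle $apbq$, with the colours permuted accordingly. The symmetry which exchanges $a$ with $p$ and $b$ with $q$ will be called the \emph{mirror}. It acts on the colours as $(2\,3)(5\,7)(6\,8)$. For each edge $e$ of the $4$-cycle, use (C) to fix a cell $Z_e$ with $e$ in its core.

\smallskip
\noindent\emph{Step 1. Up to the mirror, $Z_{ap}$ has one of the following forms.}
\begin{itemize}
\item[I.] The core is $apb$, the tips are $s$ and an outer vertex $v$, and $c(av)=4$, $c(bv)=2$, $c(pv)=8$.
\item[II.] The core is $aps$, the tips are $b$ and an outer vertex $v$, and $c(av)=4$, $c(sv)=2$, $c(pv)=8$.
\item[III.] The core is $aps$ and both tips are outer.
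\item[IV.] The core is $apv$ with $v$ outer, and the tips are $s$ and another outer vertex.
\end{itemize}

Let $R=Z_{ap}-\{a,p\}$. This is a path on three common neighbours of $a$ and $p$, and its ends are the tips. It does not contain both $b$ and $q$, since $c(ab)=c(pq)$. It does not consist of three outer vertices, since \eqref{eq:lists} offers only five colours for their six edges to $a$ and $p$.

Suppose that $R$ consists of $b$ and two outer vertices. As $c(pb)=3$, the edges from $a$ and $p$ to these outer vertices have colours $2,4,6,8$, with $4$ and $6$ at $a$. So $R$ has colours $5$ and $7$. Since $b$ does not see $7$, it is a tip. But $4$ or $6$ is a core colour, so $bq$ or $bs$ violates (T). The mirror excludes $q$ in the same way. Hence $s\in R$.

If the other two vertices of $R$ are outer, we have form III or IV. Otherwise we may assume that they are $b$ and an outer vertex $v$. Then $av$, $pv$ and the two edges of $R$ have the colours $2,4,6,8$, and only $pv$ can have colour $8$. If $c(av)=6$, then $sb\notin R$, so $s$ is a tip, $pv$ is a core edge, and $sq$ violates (T). Hence $c(av)=4$. The colour $6$ must now be on $sb$, and the colour $2$ is on $bv$ or $sv$. This is form I or II, which completes Step 1.

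\smallskip
By symmetry each $Z_e$ is the image of one of these forms, and we name it accordingly. We note two facts about $Z_{ap}$. In forms III and IV, the colour $0$ appears on $R$. In all four forms and their mirror images, $a$ is joined to an outer vertex in colour $4$ or $6$. The second fact, transferred to $Z_{bq}$ by symmetry, shows that $b$ is joined to an outer vertex in colour $1$ or $5$.

\smallskip
\noindent\emph{Step 2. No $Z_e$ has form II.}
Suppose that $Z_{ap}$ is as in II. Then $b$ is a tip, and $1$ and $5$ are core colours. By (T), the edge at $b$ just found is $bv$. If $c(bv)=1$, then (X) gives a cell with tips $a,p$ and core $bsv$, and $aq$ violates (T) because $c(sv)=2$. If $c(bv)=5$, then (X) gives a cell with tips $a,s$ and core $bpv$, and $sq$ violates (T) because $c(pv)=8$.

\smallskip
\noindent\emph{Step 3. If $Z_e$ has form I or IV, then $s$ does not see $c(e)$.}
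Suppose that $Z_{ap}$ is as in I or IV. By (T), an edge of colour $1$ at $s$ would join the two tips. Then (X) would give a cell with tips $a,p$ whose core contains $R$. Now $R$ uses the colour $2$ in form I and the colour $0$ in form IV, so $aq$ or $ab$ would violate (T).

\smallskip
\noindent\emph{Step 4. No $Z_e$ has form III.}
Suppose that $Z_{ap}$ has form III, with tips $v,v'$, where $c(sv)=0$. Then $c(sv')\in\{2,3,4\}$, so $c(sv')=c(e)$ for some $e\in\{aq,bp,bq\}$. By Steps 2 and 3, $Z_e$ also has form III. Its edge of colour $0$ is at $s$, so $v$ is one of its tips. By (T), edges from $v$ to $\{a,b,p,q,s\}$ avoid the core colours of both cells.

If $e=bq$, then $v$ has five such edges, all with colours in $\{0,2,3\}$, contrary to (P). So, by the mirror, we may assume that $e=aq$. The edges $va,vp,vq$ then avoid $0,1,2,5,7,8$, so their colours are $3,4,6$ in some order. Hence there is a cell with core $apq$ and tips $s,v$. The edge $sv'$, of colour $2$, violates (T) for this cell.

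\smallskip
\noindent\emph{Step 5. The vertex $s$ has no outer neighbour.}
By Steps 2--4, $s$ sees none of $1,2,3,4$. So if $s$ has an outer neighbour $v$, then $v$ is unique and $c(sv)=0$. A cell with $sv$ in its core contains three of $a,b,p,q$, and by symmetry we may take these to be $b,p,q$. The missing edge of this cell is $pq$, since $c(pq)=c(sv)$. Hence $vb,vp,vq$ have the colours $1,2,5$ in some order. So there is a cell with core $bpq$ and tips $s,v$, and by (T) the vertex $v$ sees neither $3$ nor $4$.

Now consider $Z_{ap}$. In form I or its mirror image, $0$ is a core colour, so by (T) the outer tip is $v$. But that tip sees $4$. In form IV the core must be $apv$, and \eqref{eq:lists} forces $c(av)=6$. Then $sb$ violates (T).

\smallskip
\noindent\emph{Step 6. The contradiction.}
Step 5 excludes form IV, so all four cells $Z_e$ have form I. Each of their cores contains two consecutive edges of the $4$-cycle, and together they cover it. Hence two of them already cover it, and by symmetry we may take these to be $abp$ and $abq$. Their outer tips $z$ and $y$ satisfy
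\[
c(az)=4,\quad c(bz)=2,\quad c(pz)=8,\qquad c(ay)=3,\quad c(by)=1,\quad c(qy)=7.
\]
Neither $z$ nor $y$ is adjacent to $s$. So by (T), $z$ sees none of $0,1,3$, and $y$ does not see $0$. By \eqref{eq:lists} and (P), $z$ is not adjacent to $q$.

Let $Z$ be a cell with $az$ in its core. Its other three vertices are among $b,p,y$ and the outer vertex $x$ with $c(ax)=6$, if there is one. The edge of colour $0$ in $Z$ is not at $p$, $y$ or $z$, so it is $ab$. As $c(bq)=c(az)$, the vertex $b$ is not a tip, and the core is $abz$. As $c(pq)=c(ab)$, the vertex $p$ is not a tip either, so $p\notin Z$. Every edge of $Z$ meets $\{a,b,z\}$. But $a$ and $b$ do not see $8$, and the edge of colour $8$ at $z$ is $zp$. So $Z$ misses the colour $8$, which is absurd.
\end{proof}

It follows that all cells are induced, and that a tip sees none of the core colours of its cell.

\begin{claim}\label{cl:degree}
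Every non-isolated vertex has degree at least six.
\end{claim}

\begin{proof}
Suppose that $1\le d(u)\le5$, and take a cell $Z$ with $u$ in its core and with tips $a,b$. Let $Z_a$ and $Z_b$ be cells with $ua$ and $ub$, respectively, in their cores. As $a$ and $b$ are non-adjacent, $d(u)=5$ and these cells have vertex sets $N[u]\setminus\{b\}$ and $N[u]\setminus\{a\}$, where $N[u]$ is the closed neighbourhood of $u$. So $Z_a-a=Z_b-b$. Hence the four edges of $Z_a$ at $a$ have the same four colours as the edges of $Z_b$ at $b$. But six of these eight edges lie in $Z$, which is rainbow.
\end{proof}

From now on, a \emph{tip} is a vertex which is a tip of some cell. By the two claims, a tip has degree exactly six. Its \emph{type} is the set of three colours it does not see. This is the set of core colours of every cell of which it is a tip. For a tip $u$, let $\mathcal{T}(u)$ be the family of the colour sets of those cores which contain $u$.

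\begin{claim}\label{cl:types}
If $u$ is a tip, then $|\mathcal{T}(u)|=3$, and the neighbourhood of $u$ consists of two non-adjacent tips of each type in $\mathcal{T}(u)$.
\end{claim}

\begin{proof}
Each member of $\mathcal{T}(u)$ is the type of two non-adjacent neighbours of $u$, so it suffices to show that $|\mathcal{T}(u)|\ge3$. By (C), the members of $\mathcal{T}(u)$ cover the six colours seen by $u$. So we need only exclude the case in which $\mathcal{T}(u)=\{T,T'\}$ is a partition of these colours.

In this case let $N$ and $N'$ be the sets of three vertices joined to $u$ by colours from $T$ and from $T'$, respectively. Each of the three edges from $u$ to $N$ lies in a triangle with colour set $T$, whose third vertex is also in $N$. So $N$ spans at least two edges with colours in $T$. Also, $u$ has two non-adjacent neighbours of type $T'$, and these must lie in $N$. Hence every edge inside $N$ has its colour in $T$. Likewise, every edge inside $N'$ has its colour in $T'$. But $u$ is a tip, so $N\cup N'$ contains a triangle with no colour in $T\cup T'$. Two of its vertices lie in the same set, a contradiction.
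\end{proof}

The type of a tip $u$ does not belong to $\mathcal{T}(u)$, so adjacent tips have different types. Let $u_0$ be a tip of a cell with core $u_1u_2u_3$. By Claim~\ref{cl:types}, these four vertices are tips of distinct types $T_0,\dots,T_3$, and $\mathcal{T}(u_i)=\{T_j:j\ne i\}$ for each $i$. Four triples from nine colours cannot be pairwise disjoint. After relabelling, there is a colour $\gamma\in T_0\cap T_1$.

Let $v$ be a neighbour of $u_2$ of type $T_3$, and let $u_2vw$ be a core containing $u_2v$. Its colour set is not $T_3$, so it is $T_j$ for some $j\in\{0,1\}$. The type of $w$ is not $T_j$, and by Claim~\ref{cl:types} it is not $T_3$, so it is $T_{1-j}$. Thus $w$ does not see $\gamma$, which forces $c(u_2v)=\gamma$. There are two choices for $v$, and this contradicts (P).
\end{proof}

\subsection{Two cliques with a pendant edge}

\begin{proposition}\label{prop:disc}
If $H$ is as in Theorem~\ref{thm:disc} and $t\ge e(H)$, then $\sat{t}{n}{H}=\Omega(n\log n)$.
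\end{proposition}

\begin{proof}
Let $G$ be an $\mathfrak{R}(H)$-free $t$-coloured graph on $n$ vertices, and put $D=t|H|$. An $i$-witness consists of two disjoint $k$-cliques, and it is an $i$-witness for each of its vertices. If $u$ is ready and $c(uz)=i$, then $z$ lies in an $i$-witness, so $z$ has fewer than $|H|$ edges of colour $i$. Hence every vertex has at most $D$ ready neighbours.

Let $U$ be the set of ready vertices all of whose neighbours are ready. For each $u\in U$, choose a neighbour $z_u$ and a $c(uz_u)$-witness for $u$, with cliques $Q_u\ni u$ and $Q'_u$. Then $z_u\in Q'_u$. Each vertex of this witness is joined to $u$ by a path of length at most two whose other vertices are ready. So each vertex of $G$ lies in the witnesses chosen for at most $1+D+D^2$ members of $U$.

If $|U|$ exceeds a suitable constant, there are therefore $u,v\in U$ with vertex-disjoint witnesses such that $Q'_u$ and $Q'_v$ have the same colour set. Then $Q_u$, the edge $uz_u$ and $Q'_v$ form a rainbow $H$. Thus $|U|=O(1)$. Every ready vertex outside $U$ has a neighbour which is not ready, so at least $(n-O(1))/(D+1)$ vertices are not ready. Now apply Lemma~\ref{lem:lower}.
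\end{proof}

\section{Upper bounds}\label{sec:upper}

For a linear upper bound it is enough to make almost all vertices ready.

\begin{lemma}\label{lem:upper}
Let $H$ be a connected graph with a leaf and let $t_0\ge e(H)$. Suppose that, for all large $n$, there is an $\mathfrak{R}(H)$-free $t_0$-coloured graph on $n$ vertices in which all but $O(1)$ vertices are ready. Then $\sat{t}{n}{H}=O(n)$ for every $t\ge t_0$. In particular, this holds if there is a finite non-empty $\mathfrak{R}(H)$-free $t_0$-coloured graph in which all vertices are ready.
\end{lemma}

\begin{proof}
A ready vertex stays ready when the palette is enlarged and when edges are added. Add coloured edges, without creating a rainbow $H$, until the graph is saturated. By Observation~\ref{obs}, the result has at most $t|H|n+O(1)$ edges. For the last statement, take disjoint copies of the given graph and a bounded number of isolated vertices.
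\end{proof}

\subsection{Odd cliques with a rotated edge}

For even $r$, the construction in~\cite{glp} places each vertex in $r/2$ edge-disjoint rainbow copies of $K_r$, so that it sees each of the $\binom r2$ colours exactly once. For odd $r$ this is impossible, because $r-1$ does not divide $\binom r2$. We keep the same aim, but let some of the cliques overlap. The next lemma reduces the construction to a count of degrees.

\begin{lemma}\label{lem:glue}
Let $X$ be a finite non-empty properly $t$-coloured graph. Suppose that $V(X)$ is partitioned into independent sets, in each of which the degrees sum to $t$. Then there is a finite non-empty $t$-coloured graph $G$ such that
\begin{enumerate}
\item every vertex of $G$ lies in exactly one edge of each colour;
\item $G$ is an edge-disjoint union of copies of $X$, each with its colours permuted;
\item every triangle of $G$ lies in one of these copies.
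\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{P}$ be the partition, let $[p]$ be the part containing $p$, and let $S(p)$ be the set of colours seen by $p$. Let $\Sigma$ be the group of permutations of the palette. Choose $\pi_p\in\Sigma$ for each $p\in V(X)$ so that, for every part $P$, the sets $\pi_p(S(p))$ with $p\in P$ partition the palette. Let $\Gamma$ be the vector space over $\mathbb{F}_2$ with basis $\{e_p:p\in V(X)\}$.

Put $V(G)=\mathcal{P}\times\Sigma\times\Gamma$. For each $(\sigma,g)\in\Sigma\times\Gamma$, place a copy of $X$ by means of the injection
\[
p\longmapsto\bigl([p],\ \sigma\pi_p^{-1},\ g+e_p\bigr),
\]
and give the image of an edge $pq$ the colour $\sigma(c(pq))$.

For each $p\in P$, the vertex $(P,\varphi,g')$ is the image of $p$ in exactly one copy, namely the one with $\sigma=\varphi\pi_p$ and $g=g'+e_p$. The third coordinates of the ends of an image of $pq$ sum to $e_p+e_q$, which determines $\{p,q\}$. As $[p]\ne[q]$, the first coordinates determine which end is the image of $p$. So an edge determines its copy, and (2) holds. In the copy where $(P,\varphi,g')$ is the image of $p$, it sees the colours $\varphi\pi_p(S(p))$, each once. This gives (1).

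Finally, the three vectors $e_p+e_q$ belonging to the edges of a triangle of $G$ sum to zero. So these edges are images of $pq$, $qw$ and $wp$ for a triangle $pqw$ of $X$. The parts $[p],[q],[w]$ are distinct. Hence the common vertex of the images of $pq$ and $wp$ has first coordinate $[p]$, and is the image of $p$ in both of their copies. These copies therefore coincide, and the same argument applies to the third edge.
\end{proof}

\begin{proposition}\label{prop:odd}
Let $r\ge5$ be odd and let $H$ be $K_r$ with a rotated edge. Then $\sat{t}{n}{H}=O(n)$ for every $t\ge\binom r2$.
\end{proposition}

\begin{proof}
Write $r=2s+1$, so that $s\ge2$. We use $e(H)=\binom r2=2s^2+s$ colours. For $1\le j\le r-1$, define a coloured graph $X_j$ as follows. Take a rainbow clique with vertex set $\mathbb{Z}_{r-1}$, and denote the $r-1$ unused colours by $\gamma_v$, $v\in\mathbb{Z}_{r-1}$. Add independent vertices $w_1,\dots,w_j$, and join $w_i$ to each $v\in\mathbb{Z}_{r-1}$ in colour $\gamma_{i+v}$.

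This colouring is proper, and every edge lies in a rainbow $K_r$. Moreover, every rainbow $K_r^-$ in $X_j$ is contained in a rainbow $K_r$. Indeed, if it contained two of the $w_i$, these would be its tips, and their $2(r-2)$ edges would have only $r-1$ colours available. So it consists of the clique vertices and one $w_i$.

Call the clique vertices of $X_{s+1}$ \emph{heavy}. They have degree $3s$. The other vertices of $X_{s+1}$ and all vertices of $X_1$ have degree $2s$, and we call them \emph{light}. Let $Y$ be the disjoint union of $2s+1$ copies of $X_{s+1}$ and $2s^2-3s-1\ge1$ copies of $X_1$. It has $2s(2s+1)$ heavy vertices and
\[
(2s+1)(s+1)+(2s^2-3s-1)(2s+1)=2s(2s+1)(s-1)
\]
light vertices. So $V(Y)$ splits into groups of one heavy and $s-1$ light vertices. Each group has degree sum $3s+2s(s-1)=\binom r2$.

Let $X$ be the disjoint union of $s$ copies $Y_i$ of $Y$, indexed by $i\in\mathbb{Z}_s$. For each group $\{p_0,\dots,p_{s-1}\}$ and each $i$, form a part by taking the copy of $p_j$ in $Y_{i+j}$ for every $j$. These parts are independent and partition $V(X)$. Let $G$ be the graph given by Lemma~\ref{lem:glue}.

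Note that $H$ is $K_r^-$ with a leaf attached to a tip. Given a vertex $u$ of $G$ and a colour $i$, the edge of colour $i$ at $u$ lies in a rainbow $K_r$. Deleting this edge from the clique leaves an $i$-witness for $u$. So all vertices are ready.

Any two edges of $K_r^-$ are linked by a sequence of triangles in which consecutive ones share an edge. Hence a rainbow $K_r^-$ in $G$ lies in one copy of $X$, and so in a rainbow $K_r$. The only colour it misses is thus on the edge joining its tips. As the colouring is proper, it does not extend to a rainbow $H$. So $G$ is $\mathfrak{R}(H)$-free, and Lemma~\ref{lem:upper} applies.
\end{proof}

\subsection{The remaining graphs $H_{k,\ell}$}

Here we borrow from~\cite{glp} the idea of attaching one recoloured piece of $H$ for each colour that has to be avoided.

\begin{proposition}\label{prop:hkl}
If $2\le\ell\le k-2$ and $t\ge e(H_{k,\ell})$, then $\sat{t}{n}{H_{k,\ell}}=O(n)$.
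\end{proposition}

\begin{proof}
We use $e(H_{k,\ell})=\binom k2+\ell+1$ colours. Take a rainbow $k$-clique $Q$, and call its colours \emph{old}. Choose $A\subset V(Q)$ with $|A|=\ell+1<k$, and denote the other colours, which we call \emph{new}, by $\gamma_a$ for $a\in A$. Add an independent set $L$, and join every vertex of $L$ to each $a\in A$ in colour $\gamma_a$.

For each old colour $i$, choose $a(i)\in A$ so that the edge of colour $i$ in $Q$ does not lie inside $A\setminus\{a(i)\}$. Extend $A\setminus\{a(i)\}$ to a $k$-clique $Q_i$ by means of $k-\ell\ge2$ private vertices. Colour the added edges so that $Q_i$ is rainbow, uses $\gamma_{a(i)}$ on an edge between two private vertices, and uses all old colours except $i$. Let $G$ be the resulting graph, with $|L|$ chosen so that $|G|=n$.

Every $u\in L$ is ready. Indeed, $Q$ with the edges from $u$ to $A\setminus\{a\}$ is a $\gamma_a$-witness, and $Q_i$ with the edges from $u$ to $A\setminus\{a(i)\}$ is an $i$-witness.

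Suppose that $G$ has a rainbow $H_{k,\ell}$, with $k$-clique $K$, middle vertex $x$ and leaf $y$. It uses all $\ell+1\ge3$ new colours. Since $K$ has a vertex outside $A$, either $K$ is $Q$ or some $Q_i$, or else $k=\ell+2$ and $K$ consists of $A$ and one vertex of $L$.

In the first case $K$ uses at most one new colour. If $x\notin L$, then no edge from $x$ to $K$ has a new colour, so at most two new colours are used in all. Hence $x\in L$, and the copy uses all $\ell+1$ edges at $x$. Then $y\in A\setminus V(K)$, so $K=Q_i$ and $y=a(i)$ for some $i$. But now $\gamma_{a(i)}$ is used twice.

In the second case $K$ uses all new colours, so $xy$ is an edge of $G-A$ with an old colour. But when $k=\ell+2$, every edge of $G-A$ has a new colour.

So $G$ is $\mathfrak{R}(H_{k,\ell})$-free, and Lemma~\ref{lem:upper} applies.
\end{proof}

\subsection{The bull}

The \emph{bull} is a triangle with one leaf attached to each of two of its vertices.

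\begin{proposition}\label{prop:bull}
If $H$ is the bull and $t\ge5$, then $\sat{t}{n}{H}=O(n)$.
\end{proposition}

\begin{proof}
Take a vertex $z$, disjoint copies of $K_4$ properly coloured with $1,2,3$, and at most three isolated vertices. In each $K_4$, join two vertices to $z$ in colour $4$ and the other two in colour $5$.

A triangle inside a $K_4$ does not extend to a rainbow bull, as both leaves would have to be $z$. A rainbow triangle $zuv$ uses $4$, $5$ and $c(uv)$. The pendant edges would then be at $u$ and $v$, with the other two colours, and two such edges meet. So the graph is $\mathfrak{R}(H)$-free.

Let $u$ be a vertex of a $K_4$. For $i\in\{4,5\}$, take a triangle of this $K_4$ containing $u$ and another vertex $v$ with $c(vz)\ne i$, and add the edge $vz$. For $i\in\{1,2,3\}$, choose $v$ in this $K_4$ with $c(vz)\ne c(uz)$ and $c(uv)\ne i$. Take the triangle $zuv$ and the edge at $v$ whose colour lies in $\{1,2,3\}\setminus\{i,c(uv)\}$. In both cases we get an $i$-witness for $u$, so Lemma~\ref{lem:upper} applies.
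\end{proof}

\section{Deducing the main results}\label{sec:deduce}

If $H$ is connected and $|H|\ge3$, then an $\mathfrak{R}(H)$-saturated graph has at most one isolated vertex. This gives all the lower bounds of order $n$ needed below.

\begin{proof}[\textbf{Proof of Theorem}~\ref{thm:hkl}]
If $\ell=1$, then the edge from the middle vertex to the clique is non-pendant and lies in no triangle, so Theorem~\ref{thm:glp} applies. The case $2\le\ell\le k-2$ is Proposition~\ref{prop:hkl}. If $\ell=k-1\ge2$, then $H_{k,\ell}$ is $K_{k+1}$ with a rotated edge. Use Theorem~\ref{thm:glp} if $k+1$ is even and Proposition~\ref{prop:odd} if it is odd.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem}~\ref{thm:class}]
By Theorem~\ref{thm:glp}, we may assume that $H$ has no conical vertex and has a leaf $y$, with neighbour $x$. If $H-\{x,y\}$ is complete, then $H$ is some $H_{k,\ell}$, and Theorem~\ref{thm:hkl} applies.

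Otherwise the result is due to~\cite{bfvw}, and we recall the reason. Take a rainbow $K_{h-1}$, a vertex $u$ of it and an edge $e$ of it. There is an embedding of $H-y$ which sends $x$ to $u$ and a non-edge onto $e$: use a non-edge at $x$ if $u\in e$, and a non-edge of $H-\{x,y\}$ if $u\notin e$. So all vertices are ready. The clique is too small to contain $H$, and Lemma~\ref{lem:upper} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem}~\ref{thm:wheel}]
For $t=9$, combine Proposition~\ref{prop:wheel} with the general upper bound in Theorem~\ref{thm:glp}. For $t\ge10=\binom52$, use Theorem~\ref{thm:class}.

Now let $H$ satisfy the hypotheses of Conjecture~\ref{conj} and have at most five vertices. By Theorem~\ref{thm:glp}, we may assume that all its non-pendant edges lie in triangles, so that it has a leaf. Deleting the leaves gives $K_3$, $K_4^-$ or $K_4$. As $H$ has no conical vertex, it is the bull or $H_{3,2}$. These are covered by Proposition~\ref{prop:bull} and Theorem~\ref{thm:hkl}.
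\end{proof}

\begin{proof}[\textbf{Proof of Theorem}~\ref{thm:disc}]
Combine Proposition~\ref{prop:disc} with the general upper bound in Theorem~\ref{thm:glp}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For connected graphs, the growth rate can now be in doubt only when $e(H)\le t<\binom{|H|-1}{2}$. Theorem~\ref{thm:wheel} shows that the expected answer fails in this range, but we do not have a classification to replace it. We also know only one connected counterexample, so the bound on $t$ in Theorem~\ref{thm:class} is shown to be tight only for $|H|=6$.

\begin{question}
Does Conjecture~\ref{conj} fail for infinitely many connected graphs?
\end{question}

There are natural candidates. Join two non-adjacent vertices to all vertices of a graph $F$ without isolated vertices, and attach a leaf to one of the two. For these graphs, the argument in Proposition~\ref{prop:wheel} still shows that no vertex has more than $t$ ready neighbours. Taking $F$ to be the path on three vertices gives $W_4^+$, while complete graphs $F$ give the cliques with a rotated edge. So both kinds of behaviour occur in this family.

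We have also not excluded intermediate growth rates in the remaining range.

\begin{question}
Is $\sat{t}{n}{H}$ of order $n$, $n\log n$ or $n^2$ for every connected graph $H$ on at least three vertices and every $t\ge e(H)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{bfvw} M.~D. Barrus, M. Ferrara, J. Vandenbussche, and P.~S. Wenger, Colored saturation parameters for rainbow subgraphs, \emph{J. Graph Theory} 86 (2017), 375--386.

\bibitem{bjlmo} N. Behague, T. Johnston, S. Letzter, N. Morrison, and S. Ogden, The rainbow saturation number is linear, arXiv:2211.08589.

\bibitem{ehm} P. Erd\H{o}s, A. Hajnal, and J.~W. Moon, A problem in graph theory, \emph{Amer. Math. Monthly} 71 (1964), 1107--1110.

\bibitem{fjl} M. Ferrara, D. Johnston, S. Loeb, F. Pfender, A. Schulte, H.~C. Smith, E. Sullivan, M. Tait, and C. Tompkins, On edge-colored saturation problems, arXiv:1712.00163.

\bibitem{glp} A. Gir\~ao, D. Lewis, and K. Popielarz, Rainbow saturation of graphs, arXiv:1710.08025.

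\bibitem{ht} D. Hanson and B. Toft, Edge-colored saturated graphs, \emph{J. Graph Theory} 11 (1987), 191--196.

\bibitem{kt} L. K\'aszonyi and Zs. Tuza, Saturated graphs with minimal number of edges, \emph{J. Graph Theory} 10 (1986), 203--210.

\bibitem{ks} G. Katona and E. Szemer\'edi, On a problem of graph theory, \emph{Studia Sci. Math. Hungar.} 2 (1967), 23--28.

\bibitem{kor} D. Kor\'andi, Rainbow saturation and graph capacities, arXiv:1711.01047.

\bibitem{qlpx} Y. Qiu, M. Lu, Y. Pan, and Y. Xu, On rainbow saturated graphs with minimum number of edges, arXiv:2609.34898.

\end{thebibliography}

\end{document}
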